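\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf A short proof of the main equation solvability \\[0.2cm]
for higher-order inverse spectral problems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} The method of spectral mappings reduces the inverse spectral problem for a differential operator of order $n \ge 2$ to a linear equation in the space of bounded sequences. Bondarenko proved that this equation is uniquely solvable if the given data satisfy natural conditions of asymptotics, symmetry and sign. We give a simpler proof of her theorem, for the general first-order system and for all $n$. A solution of the homogeneous equation produces a harmonic function which is non-negative in a half-plane and decays along a ray faster than Harnack's inequality permits. No contour integrals are needed. The only estimates taken from the direct theory are the asymptotics of the spectral data and an upper bound for the Weyl solutions. We also show that the sign condition imposed for odd orders is necessary.

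\vspace{1cm}

\section{Introduction} \label{sec:intr}

We are interested in the existence of a differential equation
\begin{align} \nonumber
y^{(n)} & + \sum_{k = 0}^{\lfloor n/2\rfloor - 1} (\tau_{2k} y^{(k)})^{(k)} \\ \label{eqv}
& + \sum_{k = 0}^{\lfloor (n-1)/2\rfloor - 1} \bigl((\tau_{2k+1} y^{(k)})^{(k+1)} + (\tau_{2k+1} y^{(k+1)})^{(k)}\bigr) = \la y, \quad x \in (0,1),
\end{align}
with prescribed spectral data. Here $n \ge 2$, and the coefficients may be distributions. After regularization (see \cite{MS16}), equation \eqref{eqv} becomes a system
\begin{equation} \label{sys}
Y' = (F(x) + \la E) Y, \quad x \in (0,1),
\end{equation}
where $F$ is integrable and the only non-zero entry of $E$ is a unit at the position $(n,1)$. The spectral data are the eigenvalues $\la_{l,k}$ and the weight numbers $\be_{l,k}$ of $n-1$ boundary value problems with separated conditions.

For $n = 2$, the question goes back to Gelfand and Levitan \cite{GL51}. For higher orders, these data were introduced by Leibenzon \cite{Leib66}. A general theory was built by Yurko \cite{Yur02} with the method of spectral mappings, and Bondarenko \cite{Bond21, Bond22-alg, Bond23-loc} extended it to distribution coefficients. The method compares the given data with those of a known model problem. It leads, for each $x \in [0,1]$, to the \textit{main equation}
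\begin{equation} \label{main}
(I - \tilde R(x)) \psi(x) = \tilde \psi(x)
\end{equation}
in a space of bounded sequences, and the coefficients are recovered from $\psi$. Existence thus depends on the invertibility of $I - \tilde R(x)$. For self-adjoint data, invertibility was established for $n = 2$ (see \cite{Yur02, Bond21-tamkang}), then for $n = 3$ in \cite{Bond23-res}, and finally for all $n$ in \cite[Theorem~5.1]{Bond24}. The recent stability theory \cite{Bond26} builds on \cite{Bond24}, and we know of no other proof for general $n$.

Our purpose is to reprove that theorem in a simpler way (Theorem~\ref{thm:main}). We keep the outline of \cite{Bond24}. The Fredholm alternative reduces the matter to the homogeneous equation, a solution of which is interpolated by meromorphic functions $Z_1, \dots, Z_n$. Products of these functions show that the middle part of the solution vanishes, and Liouville's theorem spreads the vanishing to the other parts. The three laborious steps inside this outline are replaced as follows.

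\begin{enumerate}
\item In \cite[Lemma~5.7]{Bond24}, the products are integrated over large circles, so they must be $o(1/|\la|)$ on whole circles. This is obtained by selecting a subsequence of radii when the distances $\xi_l$ between the two sets of data are summable. In the general case $\{\xi_l\} \in l_2$, it needs a further refinement, for which \cite{Bond24} refers to the technique of \cite{Bond21-tamkang}. Even and odd $n$ then require different contours. We use the minimum principle and Harnack's inequality instead, for both parities. The bound $o(1/|\la|)$ is then needed on a single ray, where it follows from the Cauchy--Schwarz inequality.
\item In \cite[Lemmas~5.3 and~5.4]{Bond24}, the poles of $Z_j$ are found by induction, by means of a second family of series and the Weyl--Yurko matrix of the adjoint system. We write $(Z_1, \dots, Z_n)$ as one row of simple fractions multiplied by the matrix of the model Weyl solutions. All the residues then come from a single computation.
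\item The two-sided asymptotics of canonical products in \cite[Lemma~5.5]{Bond24} are replaced by an elementary comparison with the characteristic functions of the model.
\end{enumerate}

The compactness of $\tilde R(x)$, which \cite{Bond24} quotes from \cite{Bond22-alg}, also follows from our bound for $Z_j$. No lemma of \cite{Bond24} is used in the proof of Theorem~\ref{thm:main}, and the model need not be self-adjoint.

The core of the argument is a vanishing lemma for a Riemann--Hilbert problem with poles only. Pairing a solution with its reflection, and removing poles by triangular factors, are familiar devices in inverse scattering on the line (see \cite{BDT88, Zhou89}). Functions with non-negative imaginary part play a related role in the coupling problem of Eckhardt and Teschl \cite{ET16}.

Section~\ref{sec:prelim} collects the facts about the direct problem. The operator $\tilde R(x)$ is defined in Section~\ref{sec:main}, and its invertibility properties are established in Section~\ref{sec:solve}. In Section~\ref{sec:ip}, we return to equation \eqref{eqv} and close the gap between the necessary and the sufficient conditions that was left in \cite{Bond24} for odd $n$. Statements and formulas of \cite{Bond24} are numbered as in its arXiv version.

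\smallskip

We adopt the following \textbf{notations}:

\begin{enumerate}
\item $p := \lfloor n/2 \rfloor$, $r := |\la|^{1/n}$, and $c_k := \pi / \sin\frac{\pi k}{n}$.
\item $\la^{\#} := (-1)^n \overline{\la}$ and $f^{\#}(\la) := \overline{f(\la^{\#})}$.
\item $\eta_1(\la) \le \dots \le \eta_n(\la)$ are the real parts of the $n$-th roots of $\la$. An open half-plane bounded by the imaginary axis contains at most $n-p$ of these roots, and the map $\rho \mapsto -\overline{\rho}$ takes them to the roots of $\la^{\#}$. Hence
\begin{equation} \label{eta}
\eta_1 + \dots + \eta_n = 0, \qquad \eta_p \le 0 \le \eta_{n-p+1}, \qquad \eta_{n+1-k}(\la^{\#}) = -\eta_k(\la).
\end{equation}
\item $C$ and $c$ denote positive constants independent of $\la$, of $l$, and of the sequence $\zeta$ introduced below.
\end{enumerate}

\section{Preliminaries} \label{sec:prelim}

\subsection{Spectral data and Weyl solutions}

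Let $\mathfrak F_n$ consist of the matrix functions $F = [f_{k,j}]_{k,j=1}^n$ with zero trace such that $f_{k,j} = \de_{k+1,j}$ for $k < j$, $f_{k,k} \in L_2[0,1]$, and $f_{k,j} \in L_1[0,1]$ for $k > j$. We identify a solution of \eqref{sys} with its first component $y$, and denote its components by $y^{[0]} = y, y^{[1]}, \dots, y^{[n-1]}$. For $k = \overline{1,n-1}$, the problem $\mathcal L_k$ is given by the conditions
$$
y^{[j-1]}(0) = 0, \quad j = \overline{1,k}, \qquad y^{[s-1]}(1) = 0, \quad s = \overline{1,n-k}.
$$
Let $\mathcal C_j(x,\la)$ be the solution with $\mathcal C_j^{[i-1]}(0,\la) = \de_{i,j}$. The eigenvalues $\Lambda_k = \{ \la_{l,k} \}_{l \ge 1}$ of $\mathcal L_k$ are the zeros, listed with multiplicities, of the entire function
$$
\Delta_k(\la) := \det [\mathcal C_j^{[n-i]}(1,\la)]_{i,j = k+1}^n.
$$
Put $\Delta_n := 1$ and $\Lambda_0 = \Lambda_n := \varnothing$. The class $\mathfrak F_{n,simp} \subset \mathfrak F_n$ is defined by two assumptions:

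\smallskip

\textbf{(A-1)} $\la_{l,k} \ne \la_{l',k}$ for $l \ne l'$ and all $k$.

\textbf{(A-2)} $\Lambda_k \cap \Lambda_{k+1} = \varnothing$ for all $k$.

\smallskip

Let $F \in \mathfrak F_{n,simp}$. \textit{The Weyl solutions} $\Phi_k(x,\la)$, $k = \overline{1,n}$, are specified by
\begin{equation} \label{bcPhi}
\Phi_k^{[j-1]}(0,\la) = \de_{k,j}, \quad j = \overline{1,k}, \qquad \Phi_k^{[s-1]}(1,\la) = 0, \quad s = \overline{1,n-k}.
\end{equation}
By Cramer's rule, $\Phi_k - \mathcal C_k$ is a combination of $\mathcal C_{k+1}, \dots, \mathcal C_n$ whose coefficients are entire functions divided by $\Delta_k$. So $\Phi_k$ is analytic outside $\Lambda_k$ and has at most simple poles. Since $F$ has zero trace, the matrix $\Phi(x,\la) := [\Phi_k^{[i-1]}(x,\la)]_{i,k=1}^n$ has determinant $1$. \textit{The weight numbers} are
$$
\be_{l,k} := \Res_{\la = \la_{l,k}} \Phi_k^{[k]}(0,\la), \quad l \ge 1, \quad k = \overline{1,n-1}.
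$$

We quote two standard facts of the direct theory.

\begin{prop}[\cite{Bond22-asympt, Bond21, Bond22-alg}] \label{prop:direct}
Let $F \in \mathfrak F_{n,simp}$.

(i) There are constants $\chi_k$, independent of $F$, such that, for large $l$,
\begin{equation} \label{asympt}
\la_{l,k} = (-1)^{n-k} \bigl( c_k (l + \chi_k + \varkappa_{l,k}) \bigr)^n, \quad
\be_{l,k} = -n \la_{l,k} (1 + \varkappa_{l,k}^0), \quad \{ \varkappa_{l,k} \}, \{ \varkappa_{l,k}^0 \} \in l_2.
\end{equation}

(ii) For each $\de > 0$, there is $C$ such that
\begin{equation} \label{estPhi}
|\Phi_k^{[i-1]}(x,\la)| \le C r^{i-k} e^{x \eta_k(\la)}, \quad i,k = \overline{1,n}, \quad x \in [0,1],
\end{equation}
whenever $|\la| \ge 1$ and $|\la - \la_{l,j}| \ge \de r^{n-1}$ for all $l,j$.
\end{prop}

We have written the leading term of $\be_{l,k}$ in the form used in \cite{Bond24}. The estimate \eqref{estPhi} is usually stated for $\la = \rho^n$, with large $\rho$ lying outside small discs around the $n$-th roots of the unperturbed eigenvalues. By (i), this covers all large $\la$ admitted in (ii). The remaining $\la$ form a compact set free of poles.

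\subsection{The inverse matrix}

Fix $x$. Denote by $\phi_k(\la)$ the columns of $\Phi(x,\la)$, and by $\theta_k(\la) = [\theta_{k,i}(\la)]_{i=1}^n$ the rows of $\Phi(x,\la)^{-1}$. Put $b_k(\mu) := \be_{l,k}$ if $\mu = \la_{l,k}$, and $b_k(\mu) := 0$ if $\mu \notin \Lambda_k$. The first assertion below is a form of the residue relations of \cite[Section~2.2]{Bond22-alg}.

\begin{lem} \label{lem:inv}
(i) For each $\mu \in \mathbb C$, the columns
$$
h_j(\la) := \phi_j(\la) - \frac{b_j(\mu)}{\la - \mu} \, \phi_{j+1}(\la), \quad j = \overline{1,n-1}, \qquad h_n := \phi_n,
$$
are analytic at $\mu$. If $\mu \notin \Lambda_{k-1}$, then $\theta_k$ is analytic at $\mu$ and $\theta_k(\mu) h_j(\mu) = \de_{k,j}$.

(ii) For $\la$ as in Proposition~\ref{prop:direct}(ii), we have
\begin{equation} \label{estinv}
|\theta_{k,i}(\la)| \le C r^{k-i} e^{-x \eta_k(\la)}, \qquad
\left| \frac{\Delta_k(\la)}{\Delta_{k-1}(\la)} \right| \le C r^{2k-n-1} e^{-\eta_k(\la)} \quad (k \ge 2).
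\end{equation}
\end{lem}

\begin{proof}
(i) Let $\mu = \la_{l,j}$. The residue of $\Phi_j$ at $\mu$ is a solution satisfying the boundary conditions which define $\be_{l,j} \Phi_{j+1}(\cdot,\mu)$. These two solutions coincide, because $\mu \notin \Lambda_{j+1}$. Thus all the $h_j$ are analytic at $\mu$. The matrix $H = [h_1, \dots, h_n]$ has determinant $1$, so $H^{-1}$ is analytic at $\mu$ too. If $\mu \notin \Lambda_{k-1}$, then $\theta_k(\la) h_j(\la) \equiv \de_{k,j}$, that is, $\theta_k$ is the $k$-th row of $H^{-1}$.

(ii) Since $\theta_{k,i}$ is a cofactor of $\Phi$, the first bound follows from \eqref{estPhi} and $\sum \eta_j = 0$. Next, put $a_j := \Phi_j^{[n-j]}(1,\la)$. The determinant $\Delta_k$ does not change if each $\mathcal C_j$ is replaced by $\Phi_j$, and then it becomes triangular by \eqref{bcPhi}. Hence $\Delta_k = a_{k+1} \cdots a_n$. Likewise, $|a_1 \cdots a_n| = |\det \Phi(1,\la)| = 1$. Therefore $|\Delta_k / \Delta_{k-1}| = \prod_{j \ne k} |a_j|$, and it remains to use $|a_j| \le C r^{n+1-2j} e^{\eta_j}$.
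\end{proof}

\section{Main equation} \label{sec:main}

Here we recall the operator of \cite[Section~4]{Bond24}. Fix $x \in [0,1]$ and a model $\tilde F \in \mathfrak F_{n,simp}$. A tilde marks the objects related to the model. From now on, $\{ \la_{l,k}, \be_{l,k} \}_{l \ge 1, \, k = \overline{1,n-1}}$ are just complex numbers satisfying (A-1), (A-2), and \eqref{asympt}, and $\Lambda_k = \{ \la_{l,k} \}_{l \ge 1}$. Put $\Sigma_k := \Lambda_k \cup \tilde \Lambda_k$. In order that the operator be defined, we assume, as in \cite{Bond26}, that
\begin{equation} \label{sep}
\Sigma_k \cap \Sigma_{k+1} = \varnothing \quad \text{for all } k.
\end{equation}
This is weaker than the standing assumption (4.1) of \cite{Bond24} that no given eigenvalue equals an eigenvalue of the model.

Let $V$ be the set of triples $v = (l,k,\eps)$ with $l \ge 1$, $k = \overline{1,n-1}$, $\eps = 0,1$. Let $m$ be the space of bounded sequences $\zeta = [\zeta_v]_{v \in V}$ with the supremum norm. Write $\la_v, \be_v$ for $\la_{l,k}, \be_{l,k}$ if $\eps = 0$, and for $\tilde\la_{l,k}, \tilde\be_{l,k}$ if $\eps = 1$. Define
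$$
\xi_l := \sum_{k=1}^{n-1} \bigl( l^{1-n} |\la_{l,k} - \tilde\la_{l,k}| + l^{-n} |\be_{l,k} - \tilde\be_{l,k}| \bigr), \qquad
w_{l,k} := l^{-k} \exp\bigl(-\pi x l \cot\tfrac{\pi k}{n}\bigr),
$$
and, for $v = (l,k,\eps)$ and $v_0 = (l_0,k_0,\eps_0)$,
\begin{equation} \label{defG}
\tilde G_{v,v_0} := \be_v \, \frac{\tilde\theta_k(\la_v) \, \tilde\phi_{k_0+1}(\la)}{\la - \la_v} \bigg|_{\la = \la_{v_0}}.
\end{equation}
The numerator is analytic at $\la_{v_0}$ by \eqref{sep} and Lemma~\ref{lem:inv}. If $\la_{v_0} = \la_v$, then $k \ne k_0+1$, so the numerator vanishes at this point and the singularity is removable.

For $\zeta \in m$, put
\begin{gather} \label{defz}
z_{l,k,0} := w_{l,k} (\xi_l \zeta_{l,k,0} + \zeta_{l,k,1}), \quad z_{l,k,1} := w_{l,k} \zeta_{l,k,1}, \qquad
\hat z_{v_0} := \sum_{l,k} \sum_{\eps} (-1)^{\eps} z_v \tilde G_{v,v_0}, \\ \label{defR}
(\tilde R(x) \zeta)_{l,k,0} := \frac{\hat z_{l,k,0} - \hat z_{l,k,1}}{\xi_l w_{l,k}}, \qquad
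(\tilde R(x) \zeta)_{l,k,1} := \frac{\hat z_{l,k,1}}{w_{l,k}}.
\end{gather}
If $\xi_l = 0$, the first quotient is taken to be zero. The convergence of the series will be proved below.

\begin{remark}
Formulas \eqref{defz} and \eqref{defR} describe the action of the block matrix (4.10) of \cite{Bond24}. There the product $\tilde\theta_k(\mu) \tilde\phi_j(\la)$ is written as the Lagrange bracket $(-1)^{n-k} \langle \tilde\Phi^{\star}_{n-k+1}(x,\mu), \tilde\Phi_j(x,\la) \rangle$ with a Weyl solution of the adjoint system. The two expressions agree by the identity $(\Phi^{\star})^T J \Phi = J$ of \cite[Section~2.1]{Bond22-alg}, where $J = [(-1)^{i+1} \de_{i,n+1-j}]_{i,j=1}^n$. The factor $\pi$ in $w_{l,k}$ is absent from formula (4.8) of \cite{Bond24}. This is a misprint: the weight is introduced there as a majorant of $\Phi_{k+1}(x,\la_{l,k})$, whose growth rate is given by \eqref{etal} below.
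\end{remark}

\section{Solvability of the main equation} \label{sec:solve}

The following theorem contains Theorem~5.1 of \cite{Bond24}. In its proof, Lemmas~\ref{lem:g}--\ref{lem:poles} describe the functions $Z_j$ attached to an arbitrary $\zeta \in m$. The symmetry and the signs of the data enter only in Lemma~\ref{lem:middle}.

\begin{thm} \label{thm:main}
Let $\tilde F \in \mathfrak F_{n,simp}$. Let complex numbers $\la_{l,k}$ and $\be_{l,k} \ne 0$ satisfy (A-1), (A-2), \eqref{asympt}, \eqref{sep}, and, for all $l,k$,
\begin{gather} \label{sym}
\la_{l,k} = (-1)^n \overline{\la_{l,n-k}}, \qquad \be_{l,k} = (-1)^n \overline{\be_{l,n-k}}, \\ \label{sign}
(-1)^{p+1} \be_{l,p} > 0 \:\: \text{if } n = 2p, \qquad (-1)^{p+1} \re \la_{l,p} > 0 \:\: \text{if } n = 2p+1.
\end{gather}
Then, for each $x \in [0,1]$, the operator $\tilde R(x)$ is compact in $m$ and $I - \tilde R(x)$ has a bounded inverse.
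\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x$. We use \eqref{asympt} only through its consequences
\begin{equation} \label{rough}
\la_v = (-1)^{n-k} (c_k l)^n + O(l^{n-1}), \qquad \be_v = O(l^n), \qquad \{ \xi_l \} \in l_2.
\end{equation}
Introduce
$$
\Omega := \{ \la \colon |\la| \ge 1, \; |\la - \la_v| \ge \de r^{n-1} \text{ for all } v \in V \}, \qquad
g(\la) := \sum_{v \in V} \frac{\xi_l (r+l)^{n-1}}{|\la - \la_v|}.
$$
Consider concentric circles lying in an annulus $|\la| = s^n + O(s^{n-1})$ with large $s$. By \eqref{rough}, only a bounded number of the points $\la_v$ can prevent such a circle from lying in $\Omega$, and each of them forbids an interval of radii of length $O(\de s^{n-1})$. So we can fix $\de > 0$ so small that $\Omega$ contains
\begin{itemize}
\item circles $K_N$ centered at $0$, whose radii tend to infinity;
\item for all $k$ and all large $l$, a circle $\ga_{l,k}$ centered at $\tilde\la_{l,k}$, with radius between $l^{n-1}$ and $2 l^{n-1}$.
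\end{itemize}
The estimates \eqref{estPhi} and \eqref{estinv} for the model hold in $\Omega$.

\begin{lem} \label{lem:g}
We have $g(\la) \to 0$ as $\la \to \infty$ in $\Omega$. Each non-real ray from the origin eventually lies in $\Omega$, and $g(\la) = o(r^{-1/2})$ along it.
\end{lem}

\begin{proof}
For $\la \in \Omega$,
\begin{equation} \label{dist}
|\la - \la_v| \ge c (r+l)^{n-1} (1 + |r - c_k l|).
\end{equation}
Indeed, if $|r - c_k l|$ exceeds a suitable constant, this follows from $|\la - \la_v| \ge \bigl|r^n - |\la_v|\bigr|$ and $|\la_v|^{1/n} = c_k l + O(1)$. Otherwise $l \le Cr$, and the definition of $\Omega$ applies. On a non-real ray, \eqref{rough} gives $|\la - \la_v| \ge c (r+l)^n$ for large $r$. Consequently, the sum $\sigma := \sum_v (r+l)^{2n-2} |\la - \la_v|^{-2}$ is $O(1)$ in $\Omega$ and $O(1/r)$ on the ray. For a fixed $L$, the terms of $g$ with $l \le L$ are $O(1/r)$. By the Cauchy--Schwarz inequality, the others add up to at most $C (\sigma \sum_{l > L} \xi_l^2)^{1/2}$. Let $r \to \infty$ and then $L \to \infty$.
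\end{proof}

We say that a pair $(a_0, a_1)$ depending on $(l,k)$ \textit{has order} $A$ if $|a_{\eps}| \le CA$ and $|a_0 - a_1| \le C \xi_l A$. Orders multiply when pairs are multiplied. For large $l$, the maximum principle and Schwarz's lemma give the following rule:
\begin{itemize}
\item[$(*)$] if $f$ is analytic inside and on $\ga_{l,k}$, and $|f| \le A$ on $\ga_{l,k}$, then the pair $f(\la_{l,k,\eps})$ has order $A$.
\end{itemize}
For large $l$, no point of $\Sigma_{k \pm 1}$ lies inside $\ga_{l,k}$, because these sets go to infinity in the opposite direction. On $\ga_{l,k}$, the $n$-th roots of $\la$ are $-c_k l \exp(\pi i (k+2j)/n) + O(1)$, $j \in \mathbb Z$. Exactly $k-1$ of the integers $k + 2j$ lie in $(-k,k)$, so
\begin{equation} \label{etal}
r = c_k l + O(1), \qquad \eta_k(\la), \, \eta_{k+1}(\la) = -\pi l \cot\tfrac{\pi k}{n} + O(1), \qquad \la \in \ga_{l,k}.
\end{equation}

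For $\zeta \in m$, define $z_v$ by \eqref{defz}, and introduce the row $P$ and the scalar functions $Z_j$:
$$
P(\la) := \sum_{l,k} \sum_{\eps} (-1)^{\eps} \frac{\be_v z_v \tilde\theta_k(\la_v)}{\la - \la_v}, \qquad
Z_j(\la) := P(\la) \tilde\phi_j(\la), \quad j = \overline{1,n}.
$$

\begin{lem} \label{lem:growth}
On any bounded set, the $(l,k)$-th term of $P$ is $O(\|\zeta\| \xi_l / l)$ for large $l$, so $P$ is meromorphic with at most simple poles at the points $\la_v$. Moreover,
\begin{equation} \label{estZ}
|Z_j(\la)| \le C \|\zeta\| \, g(\la) \, r^{1-j} e^{x \eta_j(\la)}, \quad \la \in \Omega.
\end{equation}
\end{lem}

\begin{proof}
The pairs $\be_v$ and $z_v$ have orders $l^n$ and $\|\zeta\| w_{l,k}$. By \eqref{estinv}, \eqref{etal}, and $(*)$, the pair $\tilde\theta_{k,i}(\la_v)$ has order $l^{-i} / w_{l,k}$; finitely many small $l$ affect only the constant. The pair $(\la - \la_v)^{-1}$ has order $\sum_{\eps} |\la - \la_v|^{-1}$ whenever $|\la - \tilde\la_{l,k}| \ge c l^{n-1}$. This is so in $\Omega$ by \eqref{dist}, and on a bounded set for large $l$. In both cases, the $i$-th entry of the $(l,k)$-th term of $P$ is at most
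$$
C \|\zeta\| \, \xi_l \, l^{n-i} \sum_{\eps} |\la - \la_v|^{-1}.
$$
This proves the first claim. Since $l^{n-i} r^{i-1} \le (r+l)^{n-1}$, it also gives $|P_i| \le C \|\zeta\| r^{1-i} g$ in $\Omega$. Multiplying by \eqref{estPhi}, we obtain \eqref{estZ}.
\end{proof}

\begin{lem} \label{lem:poles}
The function $Z_j$ is analytic outside $\Sigma_j$. At $\mu \in \Sigma_j$, it has at most a simple pole, and
\begin{equation} \label{resgen}
\Res_{\la = \mu} Z_j = \tilde b_j(\mu) Z_{j+1}(\mu) + \sum_{v = (l,j,\eps) \colon \la_v = \mu} (-1)^{\eps} \be_v z_v.
\end{equation}
\end{lem}

\begin{proof}
Fix $\mu \in \mathbb C$ and apply Lemma~\ref{lem:inv}(i) to the model. If $\la_{l,k,\eps} = \mu$, then $\mu \notin \tilde\Lambda_{k-1}$ by \eqref{sep}, so $\tilde\theta_k(\mu) \tilde h_j(\mu) = \de_{k,j}$. Therefore
$$
P \tilde h_j = Z_j - \frac{\tilde b_j(\mu)}{\la - \mu} Z_{j+1}
$$
has at most a simple pole at $\mu$, and its residue is the sum in \eqref{resgen}. (For $j = n$, the term with $Z_{j+1}$ is absent.) If $\mu \notin \Sigma_j$, this sum is empty and $\tilde b_j(\mu) = 0$, so $Z_j$ is analytic at $\mu$. If $\mu \in \Sigma_j$, then $\mu \notin \Sigma_{j+1}$. Hence $Z_{j+1}$ is analytic at $\mu$, and \eqref{resgen} follows.
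\end{proof}

\textit{Compactness.} By \eqref{defG} and Lemma~\ref{lem:growth}, the series in \eqref{defz} converges, defines a bounded functional of $\zeta$, and
$$
\hat z_{l,k,\eps} = Z_{k+1}(\la_{l,k,\eps}).
$$
For large $l$, Lemma~\ref{lem:poles}, \eqref{estZ}, \eqref{etal}, and $(*)$ show that this pair has order $\|\zeta\| w_{l,k} \max_{\ga_{l,k}} g$. In view of \eqref{defR}, this means that
$$
|(\tilde R(x) \zeta)_{l,k,\eps}| \le C \|\zeta\| \max_{\ga_{l,k}} g.
$$
The maximum tends to zero as $l \to \infty$, so $\tilde R(x)$ is a norm limit of operators of finite rank.

\smallskip

\textit{The homogeneous equation.} By the Fredholm alternative, it remains to show that $\zeta = \tilde R(x) \zeta$ implies $\zeta = 0$. For such $\zeta$, we have $z_v = \hat z_v = Z_{k+1}(\la_v)$. So the term with $\eps = 1$ in \eqref{resgen} cancels $\tilde b_j(\mu) Z_{j+1}(\mu)$, and the poles coming from the model disappear. Thus $Z_k$ is analytic outside $\Lambda_k$, and
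\begin{equation} \label{resZ}
\Res_{\la = \la_{l,k}} Z_k = \be_{l,k} Z_{k+1}(\la_{l,k}).
\end{equation}
It suffices to prove that all the $Z_k$ vanish, since then $\zeta = \tilde R(x) \zeta = 0$.

\begin{lem} \label{lem:middle}
If $n = 2p$, then $Z_{p+1} = 0$ on $\Lambda_p$. If $n = 2p+1$, then $Z_{p+1} \equiv 0$.
\end{lem}

\begin{proof}
Put $B_k := Z_k Z_{n+1-k}^{\#}$, so that $B_k^{\#} = B_{n+1-k}$. If $\la, \la^{\#} \in \Omega$, then \eqref{estZ} and \eqref{eta} give $|B_k(\la)| \le C r^{1-n} g(\la) g(\la^{\#})$. By Lemma~\ref{lem:g},
\begin{equation} \label{decay}
\max_{K_N} |B_k| \to 0, \qquad B_k(\la) = o(1/|\la|) \:\: \text{along every non-real ray.}
\end{equation}

By \eqref{sym} and \eqref{resZ}, the function $Z_{n-k}^{\#}$ is analytic outside $\Lambda_k$, and its residue at $\la_{l,k}$ equals $\be_{l,k} Z_{n+1-k}^{\#}(\la_{l,k})$. Hence $B_k$ has at most simple poles, which lie in $\Lambda_{k-1} \cup \Lambda_k$, and
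$$
\Res_{\la = \la_{l,k}} B_k = \Res_{\la = \la_{l,k}} B_{k+1} = \be_{l,k} \, Z_{k+1}(\la_{l,k}) \, Z_{n+1-k}^{\#}(\la_{l,k}).
$$
So the residues cancel in alternating sums. The function
$$
S := \sum_{k=1}^p (-1)^k B_k
$$
is analytic outside $\Lambda_p$. The full sum $\sum_{k=1}^n (-1)^k B_k$ is entire, and so it is identically zero by \eqref{decay}. We use this identity to find a half-plane $\Pi$ and a harmonic function $u$ in $\Pi$ whose lower limit at each boundary point is non-negative.

\smallskip

\textit{Case} $n = 2p$. The identity reads $S = S^{\#}$, so $S$ is real on the real axis. Its poles are real by \eqref{sym}, and \eqref{sign} gives
\begin{equation} \label{even}
\Res_{\la = \la_{l,p}} S = -|\be_{l,p}| \, |Z_{p+1}(\la_{l,p})|^2 \le 0.
\end{equation}
Since $\im \frac{-1}{\la - \la_{l,p}} > 0$ for $\im \la > 0$, we can take $\Pi = \{ \im \la > 0 \}$ and $u = \im S$.

\smallskip

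\textit{Case} $n = 2p+1$. The identity reads $S + S^{\#} = (-1)^p B_{p+1}$. On the imaginary axis, $\la^{\#} = \la$, so
\begin{equation} \label{odd}
2 (-1)^p \re S(\la) = |Z_{p+1}(\la)|^2, \quad \la \in i \mathbb R.
\end{equation}
By \eqref{sign}, $S$ has no poles in the closure of $\Pi = \{ (-1)^p \re \la > 0 \}$. We take $u = (-1)^p \re S$.

\smallskip

In both cases, apply the minimum principle to the part of $\Pi$ inside $K_N$ and let $N \to \infty$. By \eqref{decay}, we get $u \ge 0$ in $\Pi$. A non-negative harmonic function $U$ in the upper half-plane obeys Harnack's inequality
$$
U(\la) \ge U(i) \, \frac{\im \la}{|\la + i|^2}.
$$
Hence, unless $u \equiv 0$, we have $u(\la) \ge c/|\la|$ for large $\la$ on each ray from the origin in $\Pi$. This contradicts \eqref{decay}. So $u \equiv 0$ and $S$ is constant, and the constant is zero by \eqref{decay}. Now \eqref{even} and \eqref{odd} yield the lemma.
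\end{proof}

We pass from the middle index to the others by two implications.

\smallskip

(a) \textit{If $k \le p$ and $Z_{k+1} = 0$ on $\Lambda_k$, then $Z_k \equiv 0$.} Indeed, $Z_k$ is entire by \eqref{resZ}. Since $\eta_k \le 0$, it tends to zero on $K_N$ by \eqref{estZ}.

\smallskip

(b) \textit{If $k > n-p$ and $Z_k = 0$ on $\Lambda_{k-1}$, then $Z_k \equiv 0$.} To see this, put
$$
d_j(\la) := \tilde\Delta_j(\la) \prod_{l=1}^{\infty} \frac{\la - \la_{l,j}}{\la - \tilde\la_{l,j}}, \quad j = \overline{1,n-1}, \qquad d_n := 1.
$$
Each factor, as well as its reciprocal, differs from $1$ by at most $\xi_l l^{n-1} / |\la - \la_{l,j,\eps}|$ with the appropriate $\eps$. So $d_j$ is entire, its zeros are simple and form the set $\Lambda_j$, and $|d_j / \tilde\Delta_j|^{\pm 1} \le e^{g} \le C$ on $K_N$. The function $Z_k d_k / d_{k-1}$ is therefore entire. By \eqref{estZ}, \eqref{estinv}, and $\eta_k \ge 0$, we have on $K_N$
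$$
|Z_k d_k / d_{k-1}| \le C g(\la) \, r^{k-n} e^{(x-1)\eta_k(\la)} \le C g(\la) \to 0.
$$
Hence $Z_k \equiv 0$.

\smallskip

If $Z_k \equiv 0$, then $Z_k = 0$ on $\Lambda_{k-1}$. For $k < n$, also $Z_{k+1} = 0$ on $\Lambda_k$, by \eqref{resZ} and $\be_{l,k} \ne 0$. Thus, starting from Lemma~\ref{lem:middle}, we can apply (a) successively for $k = p, \dots, 1$ and (b) for $k = n-p+1, \dots, n$. All the $Z_k$ vanish, and the theorem is proved.
\end{proof}

\section{Inverse spectral problem} \label{sec:ip}

Let $W_{simp}$ consist of the vectors $\tau = \{ \tau_{\nu} \}_{\nu=0}^{n-2}$, $\tau_{\nu} \in W_2^{\nu-1}[0,1]$, for which the eigenvalues related to \eqref{eqv} satisfy (A-1) and (A-2). Let $W_{simp}^+$ be the subclass in which all $i^{n+\nu} \tau_{\nu}$ are real-valued. We associate with $\tau$ the matrix $F$ of \cite[Section~6]{Bond24}. The adjoint matrix $F^{\star}$ has the entries $(-1)^{k+j+1} f_{n-j+1,n-k+1}$, and $F^{\star} = \overline{F}$ for $\tau \in W_{simp}^+$. As in \cite{Bond24}, the passage from the main equation to the coefficients is provided by an earlier reconstruction theorem.

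\begin{prop}[{\cite[Theorem~2]{Bond23-loc}}] \label{prop:rec}
Let numbers $\la_{l,k}$ and $\be_{l,k} \ne 0$ satisfy (A-1) and (A-2). Suppose that, for some model $\tilde\tau \in W_{simp}$, we have $\{ l^{n-2} \xi_l \} \in l_2$ and $I - \tilde R(x)$ is boundedly invertible for all $x \in [0,1]$. Then these numbers are the spectral data of a unique $\tau \in W_{simp}$.
\end{prop}

The sufficiency in the next theorem is essentially Theorem~6.4 of \cite{Bond24}. The new point is the necessity of \eqref{sign} for odd $n$, which was left open in Remark~6.5 there.

\begin{thm} \label{thm:nsc}
Numbers $\{ \la_{l,k}, \be_{l,k} \}$ are the spectral data of some $\tau \in W_{simp}^+$ if and only if they satisfy (A-1), (A-2), \eqref{sym}, \eqref{sign}, all $\be_{l,k}$ are non-zero, and $\{ l^{n-2} \xi_l \} \in l_2$ for some model $\tilde\tau \in W_{simp}$. Such $\tau$ is unique.
\end{thm}

\begin{proof}
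\textit{Sufficiency.} Adding a constant to $\tilde\tau_0$ shifts all $\tilde\la_{l,k}$ by this constant and does not change $\tilde\be_{l,k}$. It therefore preserves the condition $\{ l^{n-2} \xi_l \} \in l_2$. For all but countably many constants, the shifted eigenvalues differ from all the given ones, so \eqref{sep} holds. The asymptotics \eqref{asympt} are inherited from the model. Theorem~\ref{thm:main} and Proposition~\ref{prop:rec} now give a unique $\tau \in W_{simp}$. The vector $\{ (-1)^{n+\nu} \overline{\tau_{\nu}} \}$ has the associated matrix $\overline{F^{\star}}$, so its spectral data are the right-hand sides of \eqref{sym} (see \cite[Lemma~2.3]{Bond24}). By uniqueness, this vector equals $\tau$, that is, $\tau \in W_{simp}^+$.

\textit{Necessity.} One can take $\tilde\tau = \tau$. All the other conditions, except for \eqref{sign} with $n = 2p+1$, are verified in \cite[Sections~2 and~3]{Bond24}. Let $n = 2p+1$, and let $y$ be an eigenfunction of $\mathcal L_p$ with eigenvalue $\la$. Since $F^{\star} = \overline{F}$, the Lagrange identity \cite[Section~2.1]{Bond22-alg} gives
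$$
2 \re \la \int_0^1 |y|^2 \, dx = \sum_{j=0}^{2p} (-1)^j \, \overline{y^{[j]}} \, y^{[2p-j]} \bigg|_0^1 = (-1)^{p+1} |y^{[p]}(0)|^2.
$$
If $y^{[p]}(0) = 0$, then $y$ is also an eigenfunction of $\mathcal L_{p+1}$, contrary to (A-2). Hence $(-1)^{p+1} \re \la > 0$.
\end{proof}

\end{document}
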